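\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal,urlcolor=teal]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}
\newcommand{\HP}{\textsc{Hamiltonian Path}}

\title{Hamiltonian Cycles and Paths in Rooted Directed Path Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that \HC{} and \HP{} are NP-complete on rooted directed path graphs. This settles a question left open by Narasimhan in 1989 and reopened by Bergougnoux and Jaffke in 2025. Hardness persists when the host tree is a caterpillar, and also when the graph is split. We deduce that both problems are NP-complete on graphs of linear mim-width $1$, which improves the earlier bound of $26$ and is best possible.
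\end{abstract}

\section{Introduction}

Narasimhan~\cite{N89} left open whether one can decide in polynomial time if a rooted directed path graph has a Hamiltonian cycle. A path in a rooted tree is \emph{vertical} if it joins a node to one of its ancestors or consists of a single node. A graph is a \emph{rooted directed path graph} if it is the intersection graph of a family of vertical paths in a rooted tree, called the \emph{host tree}~\cite{G75}. In 2008, Panda and Pradhan~\cite{PP08} announced that the problem is NP-complete. In 2025, Bergougnoux and Jaffke~\cite{BJ25} presented a counterexample to that reduction, which they credit to Wols, and pointed out that a polynomial time algorithm was once again a possibility.

The question concerns one step in a classical hierarchy. When the host tree is a path, we obtain the \emph{interval graphs}. Here Keil~\cite{K85} solved \HC{} in polynomial time, and Ioannidou, Mertzios, and Nikolopoulos~\cite{IMN11} did the same for the longest path problem. When arbitrary subtrees of a tree are allowed, we obtain the \emph{chordal graphs}~\cite{G74}. Bertossi and Bonuccelli~\cite{BB86} proved that \HC{} is NP-complete when the subtrees are paths. Narasimhan~\cite{N89} extended this to directed paths in an arbitrarily oriented tree. Requiring all edges to point away from a root can make a real difference: the dominating set problem is NP-complete for paths in a tree, but is solvable in polynomial time for vertical paths~\cite{BJ82}.

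A \emph{rooted caterpillar} is a rooted tree with a path $Q$, called the \emph{spine}, such that the root is an endpoint of $Q$ and every node outside $Q$ is a leaf with its parent on $Q$. Our first main result shows that adding leaves to the host of an interval graph already makes the problem hard.

\begin{theorem*}[See Theorem~\ref{thm:caterpillar}]
\HC{} and \HP{} are NP-complete on rooted directed path graphs, even when the input includes a representation whose host tree is a rooted caterpillar.
\end{theorem*}

A graph is \emph{split} if its vertex set is the union of a clique and an independent set. M\"uller~\cite{M96} proved that \HC{} is NP-complete on strongly chordal split graphs. Every rooted directed path graph is a leaf power~\cite{BHMW10}, and every leaf power is strongly chordal. Our second main result therefore strengthens M\"uller's theorem, and it shows that both problems are hard on split leaf powers.

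\begin{theorem*}[See Theorem~\ref{thm:split}]
\HC{} and \HP{} are NP-complete on rooted directed path graphs that are split.
\end{theorem*}

Mim-width is a graph parameter introduced by Vatshelle~\cite{V12}; we define its linear version in Section~\ref{sec:width}. Many problems, including that of finding a longest induced path, can be solved in polynomial time when a decomposition of bounded mim-width is given~\cite{JKT20}. Jaffke, Kwon, and Telle~\cite{JKT20} inferred from the reduction in~\cite{PP08} that \HC{} is hard at linear mim-width $1$, so this statement was also left without a proof. Bergougnoux and Jaffke~\cite{BJ25} proved that both Hamiltonicity problems are NP-hard at linear mim-width $26$. They asked where the boundary of tractability lies, noting that the case of mim-width $1$ might be polynomial. Since graphs of mim-width $0$ have no edges, the following answers their question.

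\begin{theorem*}[See Theorem~\ref{thm:width}]
\HC{} and \HP{} are NP-complete on graphs of linear mim-width $1$, even when the input includes an ordering that attains this width.
\end{theorem*}

Our construction resembles, and borrows a term from, the method of Long, Milans, and Wigal~\cite{LMW24} for finding longest cycle transversals in chordal graphs. They cut a rooted host tree along a path from the root and find \emph{glue vertices} along it. Any path of the graph whose endpoints attach to the glue can then be spliced into a cycle that also attaches there. In their setting, unused glue makes a longer cycle possible. We design a root path that carries exactly as much glue as a Hamiltonian cycle can use, arranged in consecutive \emph{stations}. Splicing is then unrestricted within a station and impossible between stations. Each station acts as a hub that joins distant parts of the host tree, and Hamiltonicity becomes the question of whether the hubs can be connected to each other.

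Two further ingredients have precedents. The counting argument on nested neighborhoods that keeps the stations apart also underlies the attempt in~\cite{PP08}. Merging cycles by exchanging two edges goes back at least to Gilmore and Gomory~\cite{GG64}. What is new is the way in which choices are encoded below the stations.

Section~\ref{sec:prelim} develops the stations and their two basic properties. In Section~\ref{sec:caterpillar}, we prove Theorem~\ref{thm:caterpillar} by way of a matching problem for colored intervals. In Section~\ref{sec:split}, we prove Theorem~\ref{thm:split} by making the clauses of a formula compete for one spare connection. In Section~\ref{sec:width}, we bound the linear mim-width and the thinness of the resulting graphs. Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We say \emph{vertex} for graphs and \emph{node} for host trees. A \emph{rooted representation} of a graph $G$ consists of a rooted tree $T$ and a vertical path $S(v)$ for each $v\in V(G)$, such that distinct vertices are adjacent if and only if their paths share a node. We picture the root as the highest node. The \emph{bottom} and \emph{top} of $v$ are the lowest and highest nodes of $S(v)$. If $S(v)$ is a single node $x$, then $v$ is a \emph{point vertex} at $x$. The \emph{bag} $B(x)$ is the set of vertices whose paths contain $x$.

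Both of our problems belong to NP, so we only discuss hardness. A formula in conjunctive normal form is \emph{standard} if its clauses are nonempty and each variable has exactly two positive occurrences and exactly one negative occurrence. The next lemma is essentially due to Tovey~\cite{T84}.

\begin{lemma}\label{lem:sat}
A 3-CNF formula with $M$ clauses can be converted in polynomial time to a standard formula with at most $3M$ variables that is satisfiable if and only if the original is.
\end{lemma}
\begin{proof}
Suppose that a variable occurs $k$ times. Replace its occurrences by new variables $\xi_1,\ldots,\xi_k$, and add the clauses $\neg\xi_i\vee\xi_{i+1}$, with indices taken modulo $k$. These clauses hold exactly when the new variables are equal. After doing this for every variable, each new variable has three occurrences, and both signs appear among them. Wherever two of the three are negative, reverse all three signs.
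\end{proof}

We now describe the construction common to both reductions. Start with a rooted representation with root $x_0$, and let $d_0,\ldots,d_q$ be positive integers. Suppose that some of the vertices in $B(x_0)$ have been given a \emph{level} in $\{0,\ldots,q\}$. To \emph{erect a tower} is to do the following.
\begin{enumerate}
\item Add a path of $d_0+\cdots+d_q$ new nodes above $x_0$, whose highest node becomes the root. Divide it, from the bottom upward, into subpaths $Q_0,\ldots,Q_q$, where $Q_j$ has $d_j$ nodes. We call $Q_j$ \emph{station} $j$.
\item Extend the path of each vertex of level $j$ upward to the highest node of $Q_j$.
\item Add one point vertex at each new node. These are the \emph{glue vertices}.
\end{enumerate}
Let $W_j$ be the set of glue vertices on $Q_j$, and let $W=W_0\cup\cdots\cup W_q$. The extended paths already shared $x_0$, so adjacency among the old vertices does not change. The set $W$ is independent, and the neighbors of a vertex in $W_j$ are exactly the vertices of level at least $j$.

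Our first lemma about towers says that paths which attach to the same station can be spliced together. We regard a path with one vertex as having two endpoints, which coincide.

\begin{lemma}\label{lem:glue}
Let $G$ be a graph on at least three vertices that is obtained by erecting a tower. Let $\PP$ be a family of disjoint paths whose vertex sets partition $V(G)-W$. Suppose that every endpoint of a path in $\PP$ has a level and is assigned to a station whose index is at most that level, and that station $j$ receives exactly $2|W_j|$ endpoints for each $j$. Form a multigraph on the stations in which each path in $\PP$ gives an edge between the stations of its endpoints. If this multigraph is connected, then $G$ is Hamiltonian.
\end{lemma}
\begin{proof}
For each $j$, join the endpoints assigned to station $j$ to the vertices of $W_j$, using each glue vertex twice. Every such join is an edge of $G$. Together with $\PP$, the joins form a spanning union of disjoint cycles, where for the moment we allow a cycle to consist of two parallel edges. Choose the joins to minimize the number of cycles.

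Suppose that $w,w'\in W_j$ lie on different cycles, and let $wv$ and $w'v'$ be joins. Both $v$ and $v'$ are adjacent to all of $W_j$. Replacing these joins by $wv'$ and $w'v$ merges the two cycles, a contradiction. So each $W_j$ lies on one cycle. If a path in $\PP$ has its endpoints assigned to stations $j$ and $j'$, then its cycle contains both $W_j$ and $W_{j'}$. Since the multigraph is connected, there is only one cycle. It has at least three vertices, so it is a Hamiltonian cycle of $G$.
\end{proof}

A vertex is \emph{tethered} if it has a neighbor of degree $2$ outside $W$. A Hamiltonian cycle uses the edge to that neighbor, and so it has at most one edge from a tethered vertex to $W$. Our second lemma says that when the amount of glue is exact, the stations cannot interact.

\begin{lemma}\label{lem:tight}
Let $G$ be obtained by erecting a tower, and let $C$ be a Hamiltonian cycle of $G$. Suppose that for each $j\ge j_0$, there are exactly $2|W_j|$ vertices of level $j$ and all of them are tethered. For each $j\ge j_0$, every vertex of level $j$ has a neighbor on $C$ in $W_j$, and every neighbor on $C$ of a vertex in $W_j$ has level $j$.
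\end{lemma}
\begin{proof}
We use downward induction on $j$. Since $W_j$ is independent, exactly $2|W_j|$ edges of $C$ leave it, and they end at vertices of level at least $j$. By induction, each vertex of level greater than $j$ has already used its only edge to $W$ at a higher station. So all of these edges end at vertices of level $j$. There are $2|W_j|$ such vertices and each receives at most one edge, so each receives exactly one.
\end{proof}

Finally, we record how to pass from cycles to paths. Suppose that a leaf $\lambda$ of the host tree has bag $\{z,u,v\}$, where $z$ is a point vertex and both $S(u)$ and $S(v)$ contain the parent of $\lambda$. To \emph{open} $\lambda$ is to replace it by two leaves with the same parent, make one the bottom of $u$ and the other the bottom of $v$, and replace $z$ by one point vertex at each new leaf.

\begin{lemma}\label{lem:open}
If $G'$ is obtained from $G$ by opening a leaf, then $G'$ has a Hamiltonian path if and only if $G$ has a Hamiltonian cycle.
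\end{lemma}
\begin{proof}
In $G$, the neighbors of $z$ are $u$ and $v$. The graph $G'$ arises from $G-z$ by attaching one pendant vertex to $u$ and one to $v$. Hence each condition is equivalent to the existence of a Hamiltonian $uv$-path in $G-z$.
\end{proof}

\section{Caterpillar Host Trees}\label{sec:caterpillar}

In this section, we encode satisfiability as a matching problem for intervals, and then use a tower to express that problem as Hamiltonicity.

A \emph{colored family} is a finite family $\II$ of nonempty intervals in $\{1,\ldots,t\}$, with repetitions allowed, in which each interval has a color in $\{0,\ldots,m\}$ and each color is used a positive even number of times. A \emph{pairing} is a partition of $\II$ into pairs of intersecting intervals. It defines a multigraph on the colors, in which each pair gives an edge between the colors of its two members. The pairing is \emph{linking} if this multigraph is connected.

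Let $\varphi$ be a standard formula with $\nu$ variables and with clauses numbered $1,\ldots,m$. We define a colored family $\II(\varphi)$ with $t=4\nu$. Each variable receives its own four consecutive integers $a<b<c<d$ and the following ten intervals, shown in Figure~\ref{fig:gadget}. Four of them have color $0$, namely
\[ [a,d],\qquad [a,b],\qquad [b,d],\qquad [b,c]. \]
The other six are two copies of each of $\{a\}$, $\{c\}$, and $\{d\}$. We call each such set of two copies a \emph{port}. The ports at $a$ and $c$ stand for the two positive occurrences of the variable, and the port at $d$ stands for the negative occurrence. The color of both intervals in a port is the number of the clause containing that occurrence.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.8,yscale=0.42]
\foreach \xx/\lab in {0/a,1/b,2/c,3/d}
{
  \draw[black!25,dashed] (\xx,-0.2) -- (\xx,6.6);
  \node at (\xx,-0.9) {$\lab$};
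}
\foreach \xl/\xr/\yy in {0/3/6,0/1/5,1/3/4,1/2/3}
{
  \draw[line width=1.4pt,black!80] (\xl-0.1,\yy) -- (\xr+0.1,\yy);
}
\foreach \xx in {0,2,3}
{
  \draw[line width=1.4pt,teal] (\xx-0.1,0.6) -- (\xx+0.1,0.6);
  \draw[line width=1.4pt,teal] (\xx-0.1,1.4) -- (\xx+0.1,1.4);
}
\node[right] at (3.3,4.5) {color $0$};
\node[right] at (3.3,1) {ports};
\end{tikzpicture}
\end{center}
\caption{The intervals for one variable}\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:pairing}
The family $\II(\varphi)$ has a linking pairing if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Given a pairing, call a port \emph{idle} if its two intervals are paired with each other, and \emph{active} otherwise. Intervals from different ports are disjoint, so both intervals of an active port are paired with intervals of color $0$. It follows that a pairing is linking if and only if each clause has an active port.

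Suppose that $\varphi$ has a satisfying assignment. For a true variable, pair the port at $a$ with $[a,d]$ and $[a,b]$, pair the port at $c$ with $[b,d]$ and $[b,c]$, and leave the port at $d$ idle. For a false variable, pair the port at $d$ with $[a,d]$ and $[b,d]$, pair $[a,b]$ with $[b,c]$, and leave the other two ports idle. The active ports are exactly those of the true occurrences, so the pairing is linking.

Conversely, take a linking pairing, and make a variable false exactly when its port at $d$ is active. An active port at $d$ must use $[a,d]$ and $[b,d]$. Of the remaining intervals of color $0$, only $[a,b]$ contains $a$ and only $[b,c]$ contains $c$. An active port needs two such intervals, so the ports at $a$ and $c$ are then idle. Hence every active port stands for a true occurrence, and $\varphi$ is satisfied.
\end{proof}

Next, we build a graph $G(\II)$ from an arbitrary colored family $\II$. Start with a path on the nodes $1,\ldots,t$, rooted at $t$. For each $I\in\II$, attach a new leaf $\lambda_I$ to the node $\min I$, and introduce three vertices with
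\[ S(z_I)=\{\lambda_I\},\qquad S(v_I)=\{\lambda_I\}\cup I,\qquad S(u_I)=\{\lambda_I\}\cup[\min I,t]. \]
These are vertical paths. The level of $u_I$ is the color of $I$, and no other vertex has a level. Erect a tower with stations $0,\ldots,m$, where $|W_j|$ is half the number of intervals of color $j$. The resulting host tree is a rooted caterpillar, whose spine consists of the original path and the stations.

\begin{lemma}\label{lem:caterpillar}
The graph $G(\II)$ is Hamiltonian if and only if $\II$ has a linking pairing.
\end{lemma}
\begin{proof}
The neighbors of $z_I$ are $u_I$ and $v_I$. For distinct members $I$ and $J$ of $\II$, the vertices $v_I$ and $v_J$ are adjacent if and only if $I$ and $J$ intersect.

Suppose that $\II$ has a linking pairing. For each pair $\{I,J\}$, take the path $u_Iz_Iv_Iv_Jz_Ju_J$, and assign each endpoint to the station given by its level. These paths partition the vertices outside $W$, and station $j$ receives $2|W_j|$ endpoints. The multigraph on the stations is the multigraph of the pairing, which is connected. By Lemma~\ref{lem:glue}, the graph is Hamiltonian.

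Conversely, let $C$ be a Hamiltonian cycle. It contains $u_Iz_Iv_I$ for each $I$. Every $u_I$ is tethered, so Lemma~\ref{lem:tight} applies with $j_0=0$. Thus the second neighbor of $u_I$ on $C$ lies in $W_j$, where $j$ is the color of $I$. We have now identified both edges of $C$ at every $u_I$, at every $z_I$, and at every glue vertex. The second neighbor of $v_I$ on $C$ must therefore be some $v_J$, and these edges define a pairing of $\II$.

Let $V_j$ consist of $W_j$ and the vertices $u_I,z_I,v_I$ for all $I$ of color $j$. The sets $V_0,\ldots,V_m$ are nonempty and partition the vertex set. Every edge of $C$ between two different sets has the form $v_Iv_J$. Since $C$ is connected, the pairing is linking.
\end{proof}

Our first main result follows.

\begin{theorem}\label{thm:caterpillar}
\HC{} and \HP{} are NP-complete on rooted directed path graphs, even when the input includes a representation whose host tree is a rooted caterpillar.
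\end{theorem}
\begin{proof}
Let $\varphi$ be a standard formula with $\nu$ variables. The graph $G(\II(\varphi))$ has $35\nu$ vertices, and its representation can be built in polynomial time. By Lemmas~\ref{lem:pairing} and~\ref{lem:caterpillar}, it is Hamiltonian if and only if $\varphi$ is satisfiable. Lemma~\ref{lem:sat} now gives the result for cycles. For paths, open one leaf $\lambda_I$ and apply Lemma~\ref{lem:open}. The host tree remains a rooted caterpillar.
\end{proof}

The cutting procedure of~\cite{LMW24} finishes in one round exactly when the host tree is a path, and in at most two rounds exactly when it is a subdivided caterpillar. By Theorem~\ref{thm:caterpillar}, Hamiltonicity of rooted directed path graphs is already hard in the second of these cases.

\section{Split Graphs}\label{sec:split}

The choices in Section~\ref{sec:caterpillar} were made by edges among the vertices $v_I$, which form an interval graph with many nontrivial components. A split graph has no room for this. Instead, we give the tower a lower part in which the count in Lemma~\ref{lem:tight} has a surplus of one. To connect to the rest of the cycle, a clause must use up this surplus along an interval of stations. The resulting problem is one of selecting disjoint intervals, which is familiar from scheduling~\cite{NH82}.

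Let $\varphi$ be a standard formula with variables numbered $1,\ldots,\nu$ and clauses numbered $1,\ldots,m$, and let $p=2\nu$. We give each occurrence $k$ a \emph{window} $I_k$. The positive occurrences of variable $i$ have windows $\{2i-1\}$ and $\{2i\}$, and the negative occurrence has window $\{2i-1,2i\}$. The windows of two distinct occurrences intersect exactly when they are opposite occurrences of the same variable. Hence $\varphi$ is satisfiable if and only if one can choose an occurrence from each clause so that the chosen windows are pairwise disjoint. For an occurrence $k$ in clause $j$, put
\[ a_k=\min I_k-1,\qquad c_k=\max I_k,\qquad h_k=p+j. \]

We define a graph $G^*(\varphi)$, starting from a tree with root $x_0$. For each occurrence $k$, the root has a child $g_k$, which in turn has two children $\lambda_k$ and $\lambda'_k$. The root also has children $\mu_1,\ldots,\mu_p$. Place point vertices $y_k$, $z_k$, $z'_k$, and $s_i$ at $g_k$, $\lambda_k$, $\lambda'_k$, and $\mu_i$, respectively. Each remaining vertex has top $x_0$, and its bottom and level are as follows, where $k$ ranges over the occurrences and $1\le i\le p$.
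\[
\begin{array}{c|cccccccc}
\text{vertex} & u_k & v_k & u'_k & v'_k & r_k & e_i & f_i & \rho\\ \hline
\text{bottom} & \lambda_k & \lambda_k & \lambda'_k & \lambda'_k & g_k & \mu_i & \mu_i & x_0\\
\text{level} & h_k & \text{none} & h_k & a_k & c_k & i-1 & i & p
\end{array}
\]
Now erect a tower with stations $0,\ldots,p+m$. For $0\le i\le p$, let $|W_i|=1+|\{k: c_k=i\}|$. For $1\le j\le m$, let $|W_{p+j}|$ be the number of occurrences in clause $j$.

The vertices in the table form the clique $B(x_0)$. All other vertices are point vertices at distinct nodes, so $G^*(\varphi)$ is split. Note that
\[ N(z_k)=\{u_k,v_k\},\quad N(z'_k)=\{u'_k,v'_k\},\quad N(s_i)=\{e_i,f_i\},\quad N(y_k)=\{u_k,v_k,u'_k,v'_k,r_k\}. \]

\begin{lemma}\label{lem:split-yes}
If $\varphi$ is satisfiable, then $G^*(\varphi)$ is Hamiltonian.
\end{lemma}
\begin{proof}
Choose one occurrence from each clause so that the chosen windows are disjoint. List them as $k_1,\ldots,k_m$ in decreasing order of their windows. Let $b_t=c_{k_t}$ for $1\le t\le m$, and let $b_{m+1}=0$. Disjointness gives $b_{t+1}\le a_{k_t}$ for $1\le t\le m$. We use the paths below, assigning their first and last endpoints to the stations shown.
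\[
\begin{array}{l|l|l}
 & \text{path} & \text{stations}\\ \hline
1\le i\le p & e_is_if_i & i-1,\ i\\
 & \rho & p,\ b_1\\
k=k_t & r_ky_kv_kz_ku_k & c_k,\ h_k\\
k=k_t & u'_kz'_kv'_k & h_k,\ b_{t+1}\\
k\text{ not chosen} & u_kz_kv_ky_kv'_kz'_ku'_k & h_k,\ h_k\\
k\text{ not chosen} & r_k & c_k,\ c_k
\end{array}
\]
The paths partition the vertices outside $W$, and no endpoint is assigned to a station above its level.

Each occurrence $k$ sends two endpoints to station $h_k$, so station $p+j$ receives $2|W_{p+j}|$ endpoints. For the lower stations, the paths $e_is_if_i$, the first endpoint of $\rho$, and the endpoint assigned to $b_{m+1}$ together supply two endpoints to each of the stations $0,\ldots,p$. The remaining endpoints at lower stations come in pairs, with one pair at station $c_k$ for each occurrence $k$. If $k$ is not chosen, the pair consists of the two endpoints of the path $r_k$. If $k=k_t$, it consists of $r_k$ and the endpoint assigned to $b_t$. So station $i$ receives $2|W_i|$ endpoints for $0\le i\le p$.

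The paths $e_is_if_i$ connect the stations $0,\ldots,p$, and the chosen occurrence in clause $j$ joins station $p+j$ to one of them. The result follows from Lemma~\ref{lem:glue}.
\end{proof}

\begin{lemma}\label{lem:split-no}
If $G^*(\varphi)$ is Hamiltonian, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $C$ be a Hamiltonian cycle. The vertices of level greater than $p$ are the $u_k$ and the $u'_k$. They are tethered, and Lemma~\ref{lem:tight} applies with $j_0=p+1$. Thus the neighbors of $u_k$ on $C$ are $z_k$ and a vertex of $W_{h_k}$, and similarly for $u'_k$. Both neighbors of $y_k$ on $C$ therefore belong to $\{v_k,v'_k,r_k\}$. Call $k$ \emph{active} if $y_kr_k\in E(C)$. If $k$ is not active, then $C$ contains the path $u_kz_kv_ky_kv'_kz'_ku'_k$.

We claim that each clause $j$ has an active occurrence. Otherwise, consider $W_{p+j}$ together with the vertices of these seven-vertex paths, for all $k$ in clause $j$. By Lemma~\ref{lem:tight}, no edge of $C$ leaves this set. This is impossible, as the set is nonempty and omits $\rho$.

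It remains to show that the windows of the active occurrences are pairwise disjoint. Fix $i$ with $1\le i\le p$. Let $n_i$ be the number of occurrences $k$ with $c_k\ge i$, and let $A_i$ be the number of active occurrences $k$ with $i\in I_k$. The independent set $X=W_i\cup\cdots\cup W_p$ has $p-i+1+n_i$ vertices, so exactly $2(p-i+1+n_i)$ edges of $C$ leave it. These edges end at vertices of level at least $i$, and none ends at a vertex $u_k$ or $u'_k$. We bound the number received by the other vertices.

The vertex $\rho$ receives at most two. The vertices $f_i,\ldots,f_p$ and $e_{i+1},\ldots,e_p$ are tethered, so together they receive at most $2(p-i)+1$. If $c_k<i$, then $r_k$ and $v'_k$ receive none. Suppose that $c_k\ge i$. If $k$ is not active, then the neighbors of $v'_k$ on $C$ are $y_k$ and $z'_k$, so $r_k$ and $v'_k$ together receive at most two edges. If $k$ is active, then $r_k$ receives at most one, and so does the tethered vertex $v'_k$. If in addition $i\in I_k$, then $v'_k$ receives none, because its level $a_k$ is less than $i$. Summing these bounds gives
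\[ 2(p-i+1+n_i)\le 2+\bigl(2(p-i)+1\bigr)+2n_i-A_i. \]
Hence $A_i\le 1$ for each $i$, and $\varphi$ is satisfiable.
\end{proof}

We can now complete the proof of our second main result.

\begin{theorem}\label{thm:split}
\HC{} and \HP{} are NP-complete on rooted directed path graphs that are split, even when the input includes a rooted representation.
\end{theorem}
\begin{proof}
The graph $G^*(\varphi)$ has $38\nu+2$ vertices, and its representation can be built in polynomial time. The result for cycles follows from Lemmas~\ref{lem:sat}, \ref{lem:split-yes}, and~\ref{lem:split-no}. For paths, open one leaf $\lambda_k$ and apply Lemma~\ref{lem:open}. The graph remains split, since the vertices outside $B(x_0)$ are still point vertices at distinct nodes.
\end{proof}

Both reductions have linear size. The Exponential Time Hypothesis implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$~\cite{IPZ01}, and so we obtain the following.

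\begin{cor}\label{cor:eth}
Assuming the Exponential Time Hypothesis, neither \HC{} nor \HP{} can be solved in time $2^{o(n)}$ on the $n$-vertex graphs in either of the classes in Theorems~\ref{thm:caterpillar} and~\ref{thm:split}.
\end{cor}

\section{Width Bounds}\label{sec:width}

Fix an ordering of $V(G)$. For each prefix $A$, consider the bipartite graph formed by the edges between $A$ and $V(G)-A$. The \emph{mim-width} of the ordering is the largest size of an induced matching in any of these bipartite graphs. The \emph{linear mim-width} of $G$ is the minimum mim-width of an ordering, and it is an upper bound on the mim-width of $G$. If, for each prefix $A$, the sets $N(v)-A$ with $v\in A$ form a chain under inclusion, then the ordering has mim-width at most $1$.

A \emph{trunk} of a rooted representation is a path $Q$ in the host tree, with the root as an endpoint, such that the vertices whose paths miss $Q$ are point vertices at distinct nodes. The spine is a trunk for $G(\II)$, and the stations together with $x_0$ form a trunk for $G^*(\varphi)$. In both cases, this remains true after we open a leaf.

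\begin{lemma}\label{lem:mim}
Given a rooted representation of $G$ and a trunk $Q$, we can find an ordering of $V(G)$ of mim-width at most $1$ in polynomial time.
\end{lemma}
\begin{proof}
We first list the nodes of the host tree $T$. Consider the nodes $x$ of $Q$ from lowest to highest. For each $x$, list the components of $T-V(Q)$ attached to $x$ one after another, each in depth-first preorder, and then list $x$. In particular, a node outside $Q$ is immediately followed by its descendants. Order the vertices of $G$ by the positions of their bottoms in this list. Among vertices with the same bottom outside $Q$, put the point vertex first if there is one.

Let $A$ be a nonempty prefix, let $y$ be the bottom of its last vertex, and let $x$ be the first node of $Q$ on the path from $y$ to the root. The path of a vertex outside $A$ contains no node of $Q$ below $x$. Let $v\in A$ have a neighbor outside $A$.

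Suppose first that $S(v)$ meets $Q$. A point vertex at a node of $S(v)$ outside $Q$ precedes $v$, so the path of every neighbor $v'\notin A$ also meets $Q$. Two intersecting vertical paths that both meet $Q$ have a common node on $Q$. For $S(v)$ and $S(v')$, this node is at or above $x$. Since $v\in A$, the lowest node of $S(v)$ on $Q$ is at or below $x$, and so $x\in S(v)$. It follows that $N(v)-A$ consists of the vertices outside $A$ whose paths meet $Q$ between $x$ and the top of $v$, inclusive. Sets of this form are nested, and each contains $B(x)-A$.

Otherwise, $v$ is the point vertex at a node $y'$ outside $Q$. A neighbor of $v$ outside $A$ has its bottom at $y'$ or at a descendant of $y'$. That bottom is listed no earlier than $y$, while $y'$ is listed no later than $y$. Hence $y'$ lies on the path from $y$ to $x$. The path of every neighbor of $v$ meets $Q$, so it contains all nodes from $y'$ to $x$. Therefore the sets $N(v)-A=B(y')-A$ that arise in this case grow as $y'$ moves upward, and each is contained in $B(x)-A$.

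The sets from the two cases together form a chain, as required.
\end{proof}

A second measure of distance from the interval graphs is due to Mannino, Oriolo, Ricci, and Chandran~\cite{MORC07}. A graph has \emph{thinness} at most $k$ if its vertices have an ordering $<$ and a partition into $k$ classes with the following property: whenever $u<v<w$, the vertices $u$ and $v$ are in the same class, and $uw$ is an edge, the pair $vw$ is also an edge. The graphs of thinness $1$ are the interval graphs.

\begin{lemma}\label{lem:thin}
If $G$ has a representation on a rooted caterpillar whose spine $Q$ is a trunk, then $G$ has thinness at most $2$.
\end{lemma}
\begin{proof}
The first class consists of the vertices whose paths meet $Q$, and the second consists of the rest. Consider the nodes $x$ of $Q$ from highest to lowest. For each $x$, first list the vertices with bottom $x$. Then, for each child $\lambda$ of $x$ outside $Q$, list the vertices of the first class with bottom $\lambda$, followed by the point vertex at $\lambda$ if there is one.

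Let $u<v<w$, where $u$ and $v$ are in the same class and $uw\in E(G)$. A vertex in the second class has no later neighbor, so $u$ and $v$ are in the first class. If $w$ is in the second class, then its neighbors form a consecutive block immediately before it, and this block contains $v$. Otherwise, let $x_u$, $x_v$, and $x_w$ be the lowest nodes of the three paths on $Q$. These occur in weakly descending order. Since $S(w)$ meets $S(u)$ on $Q$, it contains both $x_w$ and $x_u$, and hence also $x_v$. In either case, $vw\in E(G)$.
\end{proof}

Applying Lemmas~\ref{lem:mim} and~\ref{lem:thin} to the graphs constructed for Theorems~\ref{thm:caterpillar} and~\ref{thm:split} gives our last main result.

\begin{theorem}\label{thm:width}
\HC{} and \HP{} are NP-complete on rooted directed path graphs of linear mim-width $1$, even when the input includes an ordering that attains this width. This remains true if the graphs are required to be split, and it also remains true if they are instead required to have thinness at most $2$.
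\end{theorem}

Since \HC{} is solvable in polynomial time on interval graphs~\cite{K85}, the bound on thinness is also best possible unless $\mathrm{P}=\mathrm{NP}$.

\section{Conclusion}\label{sec:conclusion}

We end with three questions that our reductions do not answer, beginning with the broadest. Our results show that finding a longest cycle or path in a rooted directed path graph is NP-hard. However, Lemma~\ref{lem:tight} depends on an exact count, and it says little about a cycle that may omit even a few glue vertices.

\begin{problem}
Is there a polynomial time approximation scheme for finding a longest cycle in a rooted directed path graph?
\end{problem}

The host trees in both reductions have many nodes of degree at least $3$. If there is just one such node, then the host tree is a subdivided star. Every split graph is an intersection graph of subtrees of a star, so the restriction to vertical paths is essential in the next question.

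\begin{problem}
Can \HC{} be solved in polynomial time on intersection graphs of vertical paths in a subdivided star that is rooted at a leaf?
\end{problem}

Finally, the graphs in Section~\ref{sec:caterpillar} are in general not split, and the host trees in Section~\ref{sec:split} are not caterpillars. We do not know whether the two restrictions can be imposed at once.

\begin{problem}
Is \HC{} NP-complete on split graphs that have a rooted representation on a rooted caterpillar?
\end{problem}

\end{document}
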